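\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{setup}{Setup}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Dual Weights for Sequential Decision Spaces:\\ A Short Analysis of the Dilatable Global Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dilatable global entropy, a regularizer introduced by Farina, Kroer, and Sandholm for solving extensive-form games with first-order methods. Their main result is that this function has a closed-form proximal step, is strongly convex in the $\ell_1$ and $\ell_2$ norms, and has a diameter on sequence-form polytopes that is not exponential in the depth. In this paper, we give a self-contained proof of about one page, which covers sequence-form polytopes and all scaled extensions of simplexes at once. It treats the weights of the regularizer as a feasible point of a dual linear program, and it needs only the inequalities of Gibbs and Cauchy--Schwarz.

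We then show that the shorter proof gives more. On scaled extensions it allows weights that can be exponentially smaller than the original ones, and it yields a polynomial bound on the diameter.
\end{abstract}

\section{Introduction}

Equilibrium problems in \emph{extensive-form games} can often be written as bilinear saddle-point problems over polytopes with a recursive structure. For Nash equilibria of two-player zero-sum games, these are sequence-form polytopes \citep{vS96}. For correlated and team equilibria in certain classes of games, they are the more general polytopes obtained from simplexes by \emph{scaled extension} \citep{FLFS19,FS20}.

\emph{First-order methods} such as mirror prox \citep{Nem04} and the excessive gap technique \citep{Nes05} solve these problems at rate $1/T$, once each polytope has a \emph{distance-generating function} (DGF). \citet{HGPS10} introduced dilated DGFs, whose proximal steps are cheap. \citet{KWKS20} analyzed the dilated entropy, using weights that grow exponentially with the depth. \citet{FKS21}, henceforth FKS, removed that growth with their \emph{dilatable global entropy} (DGE). Let $M$ be the largest $\ell_1$ norm of a point of the polytope, and let $s$ be the size of its largest simplex. FKS prove that the DGE agrees on the polytope with a dilated entropy, has linear-time proximal steps, and is strongly convex with modulus $1$ in $\ell_2$ and $1/M$ in $\ell_1$. On sequence-form polytopes they also bound its diameter by $M^2\log s$. Their analysis handles sequence-form polytopes first. It then develops a theory of dilated DGFs for scaled extension and estimates the Hessian a second time.

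In this paper, we prove all of these statements together, without that theory. We write the polytope as $\{x\ge0: Fx=e_1\}$ and observe that the only relevant property of the weight vector $\alpha$ is
\[
F^\top\alpha\ge\one .
\]
This is feasibility for the dual of the linear program that defines $M$. Moving $F$ across an inner product then does the work three times: it certifies the proximal step, it bounds the Hessian, and it identifies the root weight with $M$. Because the Hessian bound loses nothing, we also obtain smaller weights and a diameter bound for every scaled extension of simplexes.

Several ingredients have precedents. The function and its dilatability are due to FKS, as is the use of Cauchy--Schwarz for the $\ell_1$ norm. The dual program is the best-response dual of \citet{vS96}. The softmax recursion goes back to \citet{HGPS10}, and is the soft Bellman equation of regularized Markov decision processes \citep{NJG17}. Our Hessian step is an infinitesimal form of the data-processing step that \citet[Lemma~7]{NO20} use for occupancy measures. On trees, later work has connected weighted Shannon entropies with dilated entropies \citep{FMK23}, and has shown that the weight-one dilated entropy has optimal regret guarantees \citep{BJM22,FKF24,SFR26}. Those results concern other weights and norms, and they do not cover scaled extension. We know of no shorter proof of the result of FKS than the one below.\footnote{Statement numbers and comparisons refer to the 2021 arXiv text of FKS. Of the 2025 journal version, we have consulted only the abstract and part of the supplement.}

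\paragraph{Paper Outline.}
Section~\ref{sec:fom} fixes the terminology for DGFs, and Section~\ref{sec:spaces} describes the polytopes. Section~\ref{sec:dge} contains the entire proof. Section~\ref{sec:more} derives further bounds, which the proof does not use.

\section{Preliminaries on First-Order Methods}\label{sec:fom}

Logarithms are natural, and $0\log0=0\log(0/0)=0$. We use \emph{Gibbs' inequality}: if two nonnegative vectors $b,c$ have the same sum, then $\sum_i b_i\log(b_i/c_i)\ge0$, with equality only when $b=c$.

\begin{definition}[Distance-generating function]
Let $\X$ be compact and convex. A \emph{DGF} for $\X$ is a continuous function $d:\X\to\R$ with minimum $0$, differentiable on $\relint\X$, that is \emph{$\mu$-strongly convex} for some $\mu>0$ and some norm:
\begin{equation}\label{eq:sc}
(\nabla d(x)-\nabla d(y))^\top(x-y)\ge\mu\|x-y\|^2\qquad\forall\,x,y\in\relint\X .
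\end{equation}
Its \emph{diameter} is $\Omega_d:=\max_\X d-\min_\X d$.\footnote{This is the quantity that FKS bound in their proof, and the one that enters the convergence rates. The supremum of an entropic Bregman divergence over all pairs of points is infinite.}
\end{definition}

For a smooth $d$, integration along segments shows that \eqref{eq:sc} holds if $m^\top\nabla^2d(x)\,m\ge\mu\|m\|^2$ for all $m$ and all $x\in\relint\X$. The $1/T$ rates depend on $d$ through the ratio $\Omega_d/\mu$. The cost of an iteration depends on $\nabla d$ and on the \emph{smoothed support function}
\[
\nabla d^*(g)=\argmax_{x\in\X}\{g^\top x-d(x)\},
\]
since a proximal step from $y$ is $\nabla d^*(\nabla d(y)-g)$. Following FKS, we call $d$ \emph{``nice''} if $d$, $\nabla d$ and $\nabla d^*$ can be evaluated exactly in linear time.

\section{The Sequence-Form Polytope and Scaled Extension}\label{sec:spaces}

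\begin{setup}\label{setup}
The coordinates of $\R^N$ are partitioned into nonempty blocks $B_1,\dots,B_n$, of sizes $s_1,\dots,s_n$. For $k\ge2$, let $h_k(x):=a_k^\top x$, where $a_k=(a_{ki})_i$ is nonnegative, nonzero, and supported on $B_1\cup\dots\cup B_{k-1}$. Let $h_1:=1$ and $a_1:=0$. The decision space is
\[
\X:=\Big\{x\in\R^N_{\ge0}:\ \sum_{i\in B_k}x_i=h_k(x)\ \text{ for } k=1,\dots,n\Big\},
\]
and we assume $h_k\le1$ on $\X$. We write $M:=\max_{x\in\X}\|x\|_1$ and $s:=\max_ks_k$.
\end{setup}

Thus $\X$ is the scaled extension $\Delta^{s_1}\triangleleft\dots\triangleleft\Delta^{s_n}$, in which the $k$th simplex is scaled by $h_k$. Every chain of simplexes allowed by Setup~1 of FKS has this form; their $h_{k-1}$ is our $h_k$. The \emph{sequence-form polytope} is a special case. Its first block is the empty sequence, and each decision point $j$ contributes the block of its actions $A_j$, with $h_j(x)=x_{p_j}$ for the parent sequence $p_j$.

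Let $p$ assign a probability distribution to each block. Setting $x_i=h_k(x)\,p_i$ for $i\in B_k$, in the order $k=1,\dots,n$, produces a point of $\X$. We say that $p$ \emph{generates} this point. A positive $p$ generates a positive point, and therefore every point of $\relint\X$ is positive.

Let $F$ be the $n\times N$ matrix with rows $\one_{B_k}-a_k$, so that $\X=\{x\ge0:Fx=e_1\}$. For every $v\in\R^n$,
\begin{equation}\label{eq:dual}
(F^\top v)_i=v_k-\sum_{l>k}a_{li}v_l\quad(i\in B_k),
\qquad\qquad
(F^\top v)^\top x=v_1\quad(x\in\X).
\end{equation}

``Linear time'' will mean linear in the number of nonzero entries of $F$. This is $O(N)$ for sequence-form polytopes, and whenever the $a_k$ have $O(N)$ nonzero entries in total. The recursion of FKS also evaluates every $h_k$, so their running time has to be read in the same way.

\section{The Dilatable Global Entropy Distance-Generating Function}\label{sec:dge}

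\begin{definition}[Dilatable global entropy]
A vector $\alpha\in\R^n$ is \emph{admissible} if $w:=F^\top\alpha\ge\one$, that is, if
\begin{equation}\label{eq:adm}
\alpha_k\ge1+\max_{i\in B_k}\sum_{l>k}a_{li}\alpha_l\qquad(k=n,\dots,1).
\end{equation}
In particular, $\alpha\ge\one$. We denote by $\gamma$ the vector that satisfies \eqref{eq:adm} with equality throughout. The \emph{DGE} with admissible weights $\alpha$ is
\begin{equation}\label{eq:dge}
\tilde\varphi(x):=\sum_{k=1}^n\alpha_k\Big(\sum_{i\in B_k}x_i\log x_i-h_k(x)\log h_k(x)+h_k(x)\log s_k\Big).
\end{equation}
\end{definition}

This function is continuous on the nonnegative orthant and smooth on the positive orthant. It includes both constructions of FKS.
\begin{itemize}
\item On a sequence-form polytope, $h_j(x)=x_{p_j}$ is a single coordinate, so \eqref{eq:dge} reads
\begin{equation}\label{eq:tree}
\tilde\varphi(x)=\sum_\sigma w_\sigma x_\sigma\log x_\sigma+\sum_j\alpha_jx_{p_j}\log|A_j| .
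\end{equation}
With $\alpha=\gamma$, this is the function in their Section~5.
\item For scaled extension (their Section~6.3), FKS use \eqref{eq:dge} with the weights
\begin{equation}\label{eq:fks}
\alpha_k=1+\max_{i\in B_k}\sum_{l>k}\|a_l\|_0\,a_{li}\alpha_l ,
\end{equation}
where $\|a_l\|_0\ge1$ counts nonzero entries. These weights are admissible.
\end{itemize}
In the four theorems below, $\X$ is as in Setup~\ref{setup} and $\alpha$ is any admissible vector.

\paragraph{Dilatability.}

\begin{theorem}\label{thm:dil}
On $\X$, the DGE equals the dilated entropy
\[
\varphi(x):=\sum_{k=1}^n\alpha_k\sum_{i\in B_k}x_i\log\frac{s_kx_i}{h_k(x)} .
\]
\end{theorem}
\begin{proof}
In \eqref{eq:dge}, replace the factor $h_k(x)$ in front of the last two logarithms by $\sum_{i\in B_k}x_i$.
\end{proof}

\paragraph{``Nice''ness.}
Given $g\in\R^N$, compute the following for $k=n,\dots,1$ and $i\in B_k$:
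\begin{equation}\label{eq:soft}
q_i:=g_i+\sum_{l>k}a_{li}v_l,\qquad
v_k:=\alpha_k\log\Big(\frac1{s_k}\sum_{i\in B_k}e^{q_i/\alpha_k}\Big),\qquad
p_i:=\frac1{s_k}e^{(q_i-v_k)/\alpha_k}.
\end{equation}
Then $p$ is a positive probability distribution on each block.

\begin{theorem}\label{thm:nice}
The unique maximizer of $g^\top x-\tilde\varphi(x)$ on $\X$ is the point generated by $p$. Moreover, $\min_\X\tilde\varphi=0$, and $\tilde\varphi$, $\nabla\tilde\varphi$ and $\nabla\tilde\varphi^*$ can be evaluated in linear time.
\end{theorem}
\begin{proof}
By \eqref{eq:soft}, we have $g_i-(F^\top v)_i=q_i-v_k=\alpha_k\log(s_kp_i)$ for $i\in B_k$. Multiply by $x_i$ and sum over all $i$. For $x\in\X$, identity \eqref{eq:dual} and Theorem~\ref{thm:dil} give
\begin{equation}\label{eq:cert}
g^\top x-\tilde\varphi(x)=v_1-\sum_{k=1}^n\alpha_k\sum_{i\in B_k}x_i\log\frac{x_i}{h_k(x)\,p_i}.
\end{equation}
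By Gibbs' inequality each inner sum is nonnegative, and all of them vanish exactly at the point generated by $p$. So that point is the unique maximizer, and the maximum is $v_1$. For $g=0$ the recursion returns $v=0$, whence $\min_\X\tilde\varphi=0$. Finally, computing \eqref{eq:soft}, generating a point, and evaluating \eqref{eq:dge} or its gradient each read every nonzero entry of $F$ a bounded number of times.
\end{proof}

\paragraph{Strong convexity.}

\begin{theorem}\label{thm:sc}
For all $x\in\relint\X$ and $m\in\R^N$,
\[
m^\top\nabla^2\tilde\varphi(x)\,m\ \ge\ \max\big\{\|m\|_2^2,\ \|m\|_1^2/M\big\}.
\]
Hence $\tilde\varphi$ is a DGF for $\X$, with modulus $1$ in the $\ell_2$ norm and $1/M$ in the $\ell_1$ norm.
\end{theorem}
\begin{proof}
Let $z_i:=m_i^2/x_i$. Since $|m_i|=\sqrt{x_iz_i}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big(\sum_ic_i|m_i|\Big)^2\le(c^\top x)(c^\top z)\qquad\text{for every }c\ge0 .
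\end{equation}
Differentiating \eqref{eq:dge} twice and using \eqref{eq:cs} with $c=a_k$, we get
\[
m^\top\nabla^2\tilde\varphi(x)\,m
=\sum_{k=1}^n\alpha_k\Big(\sum_{i\in B_k}z_i-\frac{(a_k^\top m)^2}{h_k(x)}\Big)
\ \ge\ \alpha^\top Fz=w^\top z\ \ge\ \one^\top z .
\]
The right-hand side is at least $\|m\|_2^2$ because $x_i\le1$. It is at least $\|m\|_1^2/M$ by \eqref{eq:cs} with $c=\one$.
\end{proof}

\paragraph{Diameter.}

\begin{theorem}\label{thm:diam}
We have $\Omega_{\tilde\varphi}\le M\|\alpha\|_\infty\log s$ and $\gamma_1=M$. If every $a_{ki}$ is $0$ or $1$, as on sequence-form polytopes, then $\|\gamma\|_\infty=M$, so the weights $\gamma$ give $\Omega_{\tilde\varphi}\le M^2\log s$.
\end{theorem}
\begin{proof}
For $x\in\X$ and $i\in B_k$ we have $x_i\le h_k(x)$. Theorem~\ref{thm:dil} therefore gives
\begin{equation}\label{eq:range}
\tilde\varphi(x)\le(\log s)\sum_{k=1}^n\alpha_k\sum_{i\in B_k}x_i\le M\|\alpha\|_\infty\log s .
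\end{equation}
Now take $\alpha=\gamma$. By \eqref{eq:dual}, $\|x\|_1\le w^\top x=\gamma_1$ on $\X$. Each block contains an index with $w_i=1$, and point masses at these indices generate a point where equality holds. So $\gamma_1=M$. If the coefficients are $0$ or $1$, then each $l\ge2$ has $a_{li}=1$ for some $i$ in an earlier block $B_k$. Then $\gamma_k>\gamma_l$ by \eqref{eq:adm}, so $\gamma_1$ is the largest weight.
\end{proof}

Theorems~\ref{thm:dil}--\ref{thm:diam} contain Theorems~3--7 of FKS, together with their claims of ``nice''ness. The proof is shorter for three reasons.

First, trees and scaled extensions need no separate treatment. Second, the single identity \eqref{eq:cert} verifies both the maximizer and the normalization. FKS quote the corresponding fact for trees. For scaled extension they obtain it, one extension at a time, from their Proposition~1, whose proof draws on lemmas about affine hulls, relative interiors and gradient monotonicity. Third, FKS estimate the numerator and the denominator of $(a_k^\top m)^2/h_k(x)$ separately, which costs a factor $\|a_k\|_0$. Inequality \eqref{eq:cs} bounds the quotient directly, and it is needed for the $\ell_1$ norm anyway. On a tree that step is an equality, and our Hessian calculation reduces to theirs, which was already short.

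\section{Further Bounds for Scaled Extension}\label{sec:more}

\subsection{The Dilated Entropy}

\begin{corollary}
For every admissible $\alpha$, the dilated entropy $\varphi$ is strongly convex on $\relint\X$, with modulus $1$ in the $\ell_2$ norm and $1/M$ in the $\ell_1$ norm.
\end{corollary}
\begin{proof}
Condition \eqref{eq:sc} involves only derivatives along $\X$, where $\varphi=\tilde\varphi$.
\end{proof}

Doubling the right-hand side of \eqref{eq:fks} preserves admissibility. The corollary therefore contains Proposition~3 of FKS, which extends the theorem of \citet{KWKS20} to scaled extension and is proved there by a separate induction.

\subsection{Polynomial Weights and Diameter}

Call $l$ a \emph{child} of $k$ if $a_l$ has a nonzero entry in $B_k$. Let $L_k$ be the number of blocks in a longest chain of children starting at $k$. We call $L:=L_1$ the \emph{depth}.

\begin{proposition}\label{prop:depth}
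Under Setup~\ref{setup}, the weights $\gamma$ give $\Omega_{\tilde\varphi}\le ML\log s\le n^2\log s$.
\end{proposition}
\begin{proof}
Let $v_k:=L_k\gamma_k$. Every child $l$ of $k$ has $L_l\le L_k-1$, so for $i\in B_k$,
\[
(F^\top v)_i\ge L_k\gamma_k-(L_k-1)\sum_{l>k}a_{li}\gamma_l\ge\gamma_k .
\]
By \eqref{eq:dual}, the double sum in \eqref{eq:range} is at most $v_1=LM$. Finally, $L\le n$ and $M\le n$.
\end{proof}

FKS describe the weights \eqref{eq:fks} as polynomially small, but they need not be. Take blocks of size two, and let $h_k$ be the sum of the coordinates of $B_{k-1}$. Then \eqref{eq:fks} gives $\alpha_1=2^n-1$, and the diameter is at least $(2^n-1)\log2$. In contrast, $\gamma_k=n-k+1$. By Theorem~\ref{thm:diam}, the weights $\gamma$ are at most $n$ whenever the coefficients are $0$ or $1$.

\begin{remark}
With fractional coefficients, polynomial weights may not exist, although the diameter remains polynomial. Let $B_1=\{1\}$, $B_2=\{b,c\}$, and $B_k=\{k\}$ for $3\le k\le n$. Set $h_2(x)=2^{3-n}x_1$ and $h_k(x)=x_b+\sum_{3\le l<k}x_l$ for $k\ge3$. Then $x_n=2^{n-3}x_b$ ranges over $[0,1]$. For any positive weights, $0\le\tilde\varphi\le\alpha_22^{3-n}\log2$ on $\X$. A function with modulus $1$ in $\ell_2$ varies by at least $1/8$ on a segment of length $1$, so that modulus forces $\alpha_2\ge2^{n-6}$.
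\end{remark}

\begin{remark}
On a sequence-form polytope with $\alpha=\gamma$, identity \eqref{eq:dual} says that $\pi_\sigma:=w_\sigma x_\sigma/M$ is a probability vector. By \eqref{eq:tree}, the DGE differs from $M\sum_\sigma\pi_\sigma\log\pi_\sigma$ by a linear function of $x$. The latter function therefore has the same moduli and the same proximal steps, and its diameter is at most $M\log N$. This parallels the balanced Shannon entropy of \citet{FMK23}.
\end{remark}

\section{Conclusions and Future Research}

We derived the guarantees of the dilatable global entropy from the single condition $F^\top\alpha\ge\one$, for sequence-form polytopes and scaled extensions of simplexes together. The argument also removes a factor from the weights and bounds the diameter by $ML\log s$. It does not use or reprove the separate results of FKS on dilations of non-entropic functions. It would be interesting to know whether the smaller weights speed up the computation of correlated and team equilibria in practice.

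\end{document}
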